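\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\pb}{\mathsf{b}}
\newcommand{\pc}{\mathsf{c}}
\newcommand{\pd}{\mathsf{d}}
\newcommand{\pq}{\mathsf{q}}
\newcommand{\pv}{\mathsf{v}}
\newcommand{\pw}{\mathsf{w}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bep}{\boldsymbol{\varepsilon}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

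\begin{document}
\title[Subproduct systems over $\R_+\times\R_+$]{Subproduct systems over $\R_+\times\R_+$ and commuting Lindblad generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dilation problem for two commuting quantum Markov semigroups on a matrix algebra. In discrete time a joint dilation to endomorphisms of some $B(\cK)$ always exists, because subproduct systems over $\N\times\N$ embed in product systems. We show that this fails in continuous time. We write down two commuting Lindblad generators on $M_{16}(\C)$, with rational coefficients, whose semigroups have no joint dilation on $B(\cK)$, and indeed none on any semifinite von Neumann algebra. In particular, there is a subproduct system of finite-dimensional Hilbert spaces over $\R_+\times\R_+$ which embeds in no product system.\\
In the other direction, we construct a dilation on $B(\cK)$ whenever one of the two generators is of jump type. This covers an open dense set of choices for that generator.
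\end{abstract}

\maketitle

\section{Introduction}
A subproduct system over an abelian monoid $\cS$ consists of Hilbert spaces $X(r)$, $r\in\cS$, together with an associative way of regarding $X(r+r')$ as a subspace of $X(r)\otimes X(r')$. If the inclusions are equalities, one has a product system. The notion is due to Shalit and Solel \cite{shalit-solel} and to Bhat and Mukherjee \cite{inclusion}, and it comes from dilation theory. A semigroup $\{T_r\}_{r\in\cS}$ of unital completely positive maps on $M_n=M_n(\C)$ determines a subproduct system $X_T$ with fibers of dimension at most $n^2$. Embedding $X_T$ in a product system amounts to realizing $T$ as the compression of a semigroup of endomorphisms of some $B(\cK)$.

Over $\R_+$ such a dilation always exists \cite{bhat-index}. Over $\N^2$ it exists as well, by the non-commutative versions of And\^o's theorem \cite{ando} proved by Bhat \cite{bhat-lifting} and Solel \cite{solel}. The finite-dimensional case is made transparent by Gurevich \cite[Proposition 3.1]{gurevich}. A subproduct system over $\N^2$ gives a partial isometry from $X(0,1)\otimes X(1,0)$ to $X(1,0)\otimes X(0,1)$, and any unitary extension of it defines a product system containing $X$. Over $\N^3$ there are counterexamples \cite{shalit-solel,three,shalit-skeide}.

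This leaves $\R_+^2$, the case of two commuting Lindblad generators. For contractions on a Hilbert space, And\^o's theorem does survive the passage to continuous time \cite{slocinski,ptak}, and it was natural to expect the same here (see the introduction of \cite{shalit-solel}). Shalit \cite{shalit} obtained dilations under a hypothesis of strong commutativity. The arXiv version of that paper also asserts that every commuting pair on a matrix algebra has a minimal dilation, on the ground that commutation unitaries exist for each fixed pair of times. A product system, however, requires these unitaries to be consistent as the times vary (see \cite{corrigendum,shalit-skeide}). To our knowledge, the question for matrix algebras has remained open.

The aim of this paper is to answer it in the negative. Our main result, Theorem \ref{main}, gives an explicit Markov semigroup over $\R_+^2$ on $M_{16}$ which has no dilation on any semifinite von Neumann algebra. Thus it has no dilation on $B(\cK)$, it has no minimal dilation, and its subproduct system embeds in no product system. The assertion just quoted is therefore false. We assume no continuity of the dilation. The theorem makes no claim about the existence of dilations on algebras with a type III summand.

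The obstruction is of a different nature from the algebraic one over $\N^3$. We find that finitely many matrices can impose, inside every dilation, a set of scattering rules for particles moving in the parameter plane. Some of these particles are emitters, and each emitter adds $1$ to the amplitude of a beam of photons crossing it. Hence $k$ emitters produce intensity $k^2$, as in Dicke's superradiance \cite{dicke}. Another particle, the courier, turns a corner whenever it meets a photon, and leaves a new emitter behind. Since $\sum k^{-2}<\infty$, the courier turns infinitely often within a bounded rectangle. Every two turns create an entangled pair of emitters, which leave the rectangle through different sides. We end up with arbitrarily long pieces of a Powers product state \cite{powers}, which a semifinite algebra cannot accommodate. For the role of infinite entanglement in determining the type of an algebra, see \cite{ksw}.

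In Section 2 we collect the standard material we need. In Section 3 we define the semigroup, and in Section 4 we derive the scattering rules. Section 5 follows the courier and proves the main theorem.

In the last section, we show that degeneracy of both generators is essential to the example. A dilation on $B(\cK)$ always exists over $\N\times\R_+$, and it exists over $\R_+^2$ once one of the generators has the form $c(\Phi-\id)$ with $\Phi$ completely positive. As a result, the pairs that have a dilation on $B(\cK)$ are dense among all commuting pairs.

\section{Definitions}
Throughout, $\N=\{0,1,2,\ldots\}$, and $\cS$ is one of the monoids $\R_+$, $\N\times\R_+$, $\R_+^2$. Inner products are linear in the second variable, and $e_{i,j}$ are the matrix units of $M_n$.

\begin{defi}
A \textit{Markov semigroup} over $\cS$ on $M_n$ is a continuous family $\{T_r\}_{r\in\cS}$ of unital completely positive maps on $M_n$ with $T_0=\id$ and $T_{r+r'}=T_rT_{r'}$.

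A \textit{dilation} of $T$ on a von Neumann algebra $\cA$ consists of a semigroup $\{\theta_r\}_{r\in\cS}$ of normal $\ast$-endomorphisms of $\cA$, with $\theta_0=\id$, and a projection $p\in\cA$ with an identification $p\cA p=M_n$, such that
$$p\,\theta_r(b)\,p=T_r(b)\quad\forall\, b\in M_n,\; r\in\cS.$$
\end{defi}
A Markov semigroup over $\R_+^2$ has the form $T_{(s,t)}=e^{sL_1+tL_2}$ for two commuting generators $L_1,L_2$. We do not require $\theta_r$ to be unital, or to depend continuously on $r$.

\begin{defi}
A \textit{subproduct system} over $\cS$ is a family of Hilbert spaces $\{X(r)\}_{r\in\cS}$, with $X(0)=\C$, and with isometries $X(r+r')\to X(r)\otimes X(r')$ which are coassociative, and are the natural identifications when $r$ or $r'$ is $0$. If they are all unitary, $X$ is a \textit{product system}, and we write $x\cdot y\in X(r+r')$ for the vector corresponding to $x\otimes y$. An \textit{embedding} of one system in another is a family of isometries between the fibers which intertwines the structure maps.
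\end{defi}
The coisometries used in \cite{gurevich} are the adjoints of our isometries. When a product of vectors is defined, $V\cdot V'$ will denote the closed span of the products of vectors from subspaces $V$ and $V'$.

\subsection{Matrices of vectors}
Let $x=(x^{i,j})\in M_n(H)$ be a matrix with entries in a Hilbert space $H$. It defines a completely positive map $\Theta_x$ on $M_n$ by
$$\Theta_x(b)_{i,k}=\sum_{j,l}\langle x^{i,j},x^{k,l}\rangle\, b_{j,l}.$$
Thus $\Theta_x$ records exactly the inner products between the entries of $x$. By Choi's theorem, every completely positive map on $M_n$ has this form. Given also $y\in M_n(H')$, we put $(x\cdot y)^{i,j}=\sum_m x^{i,m}\otimes y^{m,j}$. Then
$$\Theta_{x\cdot y}=\Theta_x\Theta_y.$$

Given a Markov semigroup $T$, choose $\xi_r$ with $\Theta_{\xi_r}=T_r$, and let $X_T(r)$ be the span of its entries. The maps $\xi_{r+r'}^{i,j}\mapsto(\xi_r\cdot\xi_{r'})^{i,j}$ are isometric, and make $X_T$ a subproduct system. An embedding of $X_T$ in a product system $F$ is the same as a family $\xi_r\in M_n(F(r))$ satisfying
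\begin{equation}\label{unit}
\Theta_{\xi_r}=T_r,\qquad \xi_{r+r'}=\xi_r\cdot\xi_{r'}.
\end{equation}
The next two lemmas are known; see \cite{bhat-skeide,shalit-skeide}. We include the constructions because we will use them.

\begin{lem}\label{limit}
If $X_T$ embeds in a product system $F$, then $T$ has a dilation by unital endomorphisms of some $B(\cK)$.
\end{lem}
\begin{proof}
Let $\{h_i\}$ be the standard basis of $\C^n$. The maps $Y_r:h_i\mapsto\sum_j\xi_r^{i,j}\otimes h_j$ are isometries with $Y_r^*(I\otimes b)Y_r=T_r(b)$. Let $\cK$ be the inductive limit of the spaces $F(r)\otimes\C^n$ along the maps $I\otimes Y_{r'}$. Multiplication from the left gives unitaries $F(r)\otimes\cK\to\cK$, which we write as $x\otimes k\mapsto x\cdot k$. Put $\theta_r(a)(x\cdot k)=x\cdot ak$, and let $p$ be the projection onto $F(0)\otimes\C^n$. Associativity makes $\theta$ a semigroup, and $p\theta_r(b)p=Y_r^*(I\otimes b)Y_r$.
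\end{proof}

\begin{lem}\label{super}
Let $(\cA,\theta,p)$ be a dilation of $T$. Put $e=e_{1,1}$ and $F(r)=\theta_r(e)\cA e$.\\
\textbf{(a)} The formula $x^*y=\langle x,y\rangle e$ makes $F(r)$ a Hilbert space. The product
$$x\cdot y:=\theta_r(y)x\in F(r+r'),\qquad x\in F(r),\; y\in F(r'),$$
is associative, and $\langle x\cdot y,x'\cdot y'\rangle=\langle x,x'\rangle\langle y,y'\rangle$.\\
\textbf{(b)} The vectors $\xi_r^{i,j}=\theta_r(e_{1,j})e_{i,1}\in F(r)$ satisfy \eqref{unit}.
\end{lem}
\begin{proof}
\textbf{(a)} We have $e\cA e=\C e$, and the Hilbert norm on $F(r)$ is the operator norm. Both ways of multiplying $x,y,z$ give $\theta_{r+r'}(z)\theta_r(y)x$. Also, $x^*\theta_r(y^*y')x'=\langle y,y'\rangle x^*x'$.

\textbf{(b)} First, $(\xi_r^{i,j})^*\xi_r^{k,l}=e_{1,i}\theta_r(e_{j,l})e_{k,1}=T_r(e_{j,l})_{i,k}\,e$. Next, $p\theta_r(p)p=p$ implies $\theta_r(p)p=p$. Hence,
$$\sum_m\xi_r^{i,m}\cdot\xi_{r'}^{m,j}=\theta_{r+r'}(e_{1,j})\,\theta_r(p)\,e_{i,1}=\xi_{r+r'}^{i,j}.\qedhere$$
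\end{proof}
For a general $\cA$, the space $F(r)\cdot F(r')$ may be smaller than $F(r+r')$. Such an $F$ is called a superproduct system in \cite{shalit-skeide}.

\subsection{Fock spaces}
Let $\fk$ be a finite-dimensional Hilbert space with a fixed orthonormal basis, whose elements we call \textit{species}. The Fock spaces
$$\Gamma(s)=\bigoplus_{m\geq0}L^2\big(\{0<\tau_1<\cdots<\tau_m<s\};\,\fk^{\otimes m}\big)$$
form a product system over $\R_+$ under concatenation of intervals. We write $\Omega_s$ for the vacuum and $\Gamma^\circ(s)$ for its orthogonal complement. For $\pq\in\fk$ and $f\in L^2[0,s]$, let $\pq(f)$ be the one-particle vector $f\pq$. When $f$ is the constant function $1$ on $[0,s]$, we write $\pq[s]$.

Given a \textit{drift} $K\in M_n$ and a \textit{jump matrix} $R\in M_n(\fk)$, let $x_s\in M_n(\Gamma(s))$ be the matrix whose $m$-particle component is
\begin{equation}\label{cmps}
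(\tau_1,\ldots,\tau_m)\mapsto e^{\tau_1K}R\cdot e^{(\tau_2-\tau_1)K}R\cdots R\,e^{(s-\tau_m)K}.
\end{equation}
Then $x_{s+s'}=x_s\cdot x_{s'}$. Comparing components of order $m=0$, $m=1$ and $m\geq2$ as $s\to0$, we get
$$\Theta_{x_s}=e^{sL},\qquad L(b)=\overline{K}b+bK^{T}+\Theta_R(b).$$
By \cite{gks,lindblad}, the generator of every Markov semigroup over $\R_+$ on $M_n$ has this form.

The following is a variant of the totality theorem of \cite{sunder}.
\begin{lem}\label{generate}
Let $V(s)\subset\Gamma(s)$ be closed subspaces with $\Omega_s\in V(s)$ and $V(s)\cdot V(s')\subset V(s+s')$. Let $\Sigma$ be a set of species, and suppose that for each $\pq\in\Sigma$ the distance from $\pq[\delta]$ to $V(\delta)$ is $O(\delta)$ as $\delta\to0$. Then $V(s)$ contains all vectors of $\Gamma(s)$ which involve only particles from $\Sigma$.
\end{lem}
\begin{proof}
Choose $g_\delta\in V(\delta)\cap\Gamma^\circ(\delta)$ with $\|g_\delta-\pq[\delta]\|=O(\delta)$. For $\delta=s/N$, the vector $\sum_{i<N}\Omega_{i\delta}\cdot g_\delta\cdot\Omega_{s-(i+1)\delta}$ lies in $V(s)$. It differs from $\pq[s]$ by a sum of $N$ orthogonal vectors of norm $O(\delta)$. Letting $N\to\infty$, we get $\pq[s]\in V(s)$. Products of such vectors and of vacua give the indicator function of any box inside a simplex, times any tensor product of species from $\Sigma$. These are total in the required subspace.
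\end{proof}

\section{A pair of commuting generators}
The index $\ep$ will always range over $\{0,1\}$, and we fix
$$\lambda_0=\tfrac35,\qquad\lambda_1=\tfrac45.$$
Let $P(s)$ be the Fock spaces with the four species $\pv,\pc,\pa_0,\pa_1$, and vacuum $\Omega_s$. Let $Q(t)$ be the Fock spaces with the five species $\pw,\pd_0,\pd_1,\pb_0,\pb_1$, and vacuum $\Omega'_t$. We call $\pv,\pw$ \textit{photons}, $\pc,\pd_\ep$ \textit{couriers}, and $\pa_\ep,\pb_\ep$ \textit{emitters}.

For $z\in\R$, let $v^z_s\in P(s)$ be the coherent vector whose $m$-particle component is the constant $e^{-z^2s/2}z^m\pv^{\otimes m}$. Define $w^z_t\in Q(t)$ in the same way, using $\pw$. Then
\begin{equation}\label{coherent}
v^0_s=\Omega_s,\qquad v^z_{s+s'}=v^z_s\cdot v^z_{s'},\qquad\langle v^z_s,v^{z'}_s\rangle=e^{-s(z-z')^2/2},
\end{equation}
and likewise for $w$. We call $z$ the \textit{amplitude}.

Define $x_s\in M_{15}(P(s))$ by \eqref{cmps}, with drift $K_1$ and jump matrix $\sum_\pq R_\pq\,\pq$, where
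\begin{align*}
K_1&=-\tfrac12(e_{8,8}+e_{11,11}+e_{12,12}+e_{14,14}+e_{15,15}),&
R_\pv&=-e_{8,8}+e_{14,14}+e_{15,15},\\
R_\pc&=e_{1,4}-e_{9,11}-e_{10,12},&
R_{\pa_\ep}&=e_{2+\ep,4}+e_{5+\ep,7}.
\end{align*}
Similarly, define $y_t\in M_{15}(Q(t))$ by
\begin{align*}
K_2&=-\tfrac12(e_{1,1}+e_{4,4}+e_{5,5}+e_{6,6}),&
R_\pw&=-e_{4,4}+e_{5,5}+e_{6,6},\\
R_{\pd_\ep}&=-\lambda_\ep e_{1,2+\ep}+e_{8,11+\ep},&
R_{\pb_\ep}&=e_{8,9+\ep}+e_{13,14+\ep}.
\end{align*}
Let $L^0_1,L^0_2$ be the generators of $\Theta_{x_s}$ and $\Theta_{y_t}$. Each has the form $b\mapsto Kb+bK^*+\sum_\pq R_\pq bR_\pq^*$.

Put $f_s(\tau)=e^{-(s-\tau)/2}$ on $[0,s]$, and $f'_t(\tau)=e^{-\tau/2}$ on $[0,t]$. Formula \eqref{cmps} gives
\begin{gather*}
x_s^{8,8}=v_s^{-1},\qquad x_s^{11+\ep,11+\ep}=e^{-s/2}\Omega_s,\qquad x_s^{14+\ep,14+\ep}=v_s^{1},\\
x_s^{1,4}=\pc[s],\qquad x_s^{9+\ep,11+\ep}=-\pc(f_s),\qquad x_s^{2+\ep,4}=x_s^{5+\ep,7}=\pa_\ep[s],\\[3pt]
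y_t^{4,4}=w_t^{-1},\qquad y_t^{1,1}=e^{-t/2}\Omega'_t,\qquad y_t^{5+\ep,5+\ep}=w_t^{1},\\
y_t^{8,11+\ep}=\pd_\ep[t],\qquad y_t^{1,2+\ep}=-\lambda_\ep\pd_\ep(f'_t),\qquad y_t^{8,9+\ep}=y_t^{13,14+\ep}=\pb_\ep[t].
\end{gather*}
The remaining diagonal entries are vacua, and the remaining off-diagonal entries are zero. Hence, the following table lists all the non-zero entries of the two products.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
(i,j)&(x_s\cdot y_t)^{i,j}&(y_t\cdot x_s)^{i,j}\\ \hline
(i,i)&x_s^{i,i}\cdot y_t^{i,i}&y_t^{i,i}\cdot x_s^{i,i}\\ \hline
(2+\ep,4)&\pa_\ep[s]\cdot w_t^{-1}&\Omega'_t\cdot\pa_\ep[s]\\
(5+\ep,7)&\pa_\ep[s]\cdot\Omega'_t&w_t^1\cdot\pa_\ep[s]\\ \hline
(8,9+\ep)&v_s^{-1}\cdot\pb_\ep[t]&\pb_\ep[t]\cdot\Omega_s\\
(13,14+\ep)&\Omega_s\cdot\pb_\ep[t]&\pb_\ep[t]\cdot v_s^1\\ \hline
(9+\ep,11+\ep)&-\pc(f_s)\cdot\Omega'_t&-\Omega'_t\cdot\pc(f_s)\\
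(1,4)&\pc[s]\cdot w_t^{-1}&e^{-t/2}\Omega'_t\cdot\pc[s]-\sum_\ep\lambda_\ep\pd_\ep(f'_t)\cdot\pa_\ep[s]\\ \hline
(1,2+\ep)&-\lambda_\ep\Omega_s\cdot\pd_\ep(f'_t)&-\lambda_\ep\pd_\ep(f'_t)\cdot\Omega_s\\
(8,11+\ep)&v_s^{-1}\cdot\pd_\ep[t]&e^{-s/2}\pd_\ep[t]\cdot\Omega_s-\pb_\ep[t]\cdot\pc(f_s)
\end{array}
\end{equation}

\begin{prop}\label{commute}
The generators $L_1^0$ and $L_2^0$ commute.
\end{prop}
\begin{proof}
We need $\Theta_{x_s\cdot y_t}=\Theta_{y_t\cdot x_s}$, which says that the last two columns of \eqref{table} have the same inner products. The horizontal lines divide the table into five groups. In either column, entries from different groups are orthogonal, since they contain different couriers or emitters.

In the first group, the columns differ by the flip of tensor factors. In the second and third groups, different values of $\ep$ give orthogonal vectors, and for a fixed $\ep$ the claim follows from \eqref{coherent}.

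In the fourth group, the upper row is again a flip. Its inner product with the lower row is $-e^{-t/2}\int_0^sf_s$ in both columns. The squared norms in the lower row are $s$ and $e^{-t}s+(\lambda_0^2+\lambda_1^2)(1-e^{-t})s=s$.

In the fifth group, different values of $\ep$ give orthogonal vectors, and the upper row is a flip. The inner product of the two rows is $-\lambda_\ep e^{-s/2}\int_0^tf'_t$ in both columns. The squared norms in the lower row are $t$ and $e^{-s}t+(1-e^{-s})t=t$.
\end{proof}

It remains to make the semigroup unital. For $r=(s,t)$, put
$$T^0_r=e^{-4(s+t)}e^{sL^0_1+tL^0_2},\qquad C_r=e^{-2(s+t)}e^{sK_1+tK_2}.$$
The matrices $L^0_1(I)$ and $L^0_2(I)$ are diagonal with entries at most $4$, so $T^0_r(I)\leq I$. The matrices $K_1,K_2$ are real and diagonal, so $\{C_r\}$ is a semigroup of self-adjoint matrices. Since $C_r$ is the vacuum component of $e^{-2(s+t)}x_s\cdot y_t$, the map $b\mapsto T^0_r(b)-C_rbC_r$ is completely positive. Writing $\C^{16}=\C^{15}\oplus\C$, we define
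\begin{equation}\label{example}
T_r\begin{pmatrix}b&h\\ k^*&\mu\end{pmatrix}=\begin{pmatrix}T^0_r(b)+\mu\,(I-T^0_r(I))&C_rh\\ k^*C_r&\mu\end{pmatrix}.
\end{equation}
This map is the sum of the conjugation by $C_r\oplus1$ and two further completely positive maps. It is unital, and the semigroup law is immediate. Thus, $T$ is a Markov semigroup over $\R_+^2$ on $M_{16}$, and its two generators have rational coefficients.

\section{From a dilation to scattering rules}
In this section and the next, we fix a dilation $(\cA,\theta,p)$ of the semigroup \eqref{example}, and take $F$ and $\xi$ from Lemma \ref{super}.

\begin{lem}\label{identify}
There are isometries $P(s)\to F(s,0)$ and $Q(t)\to F(0,t)$ which preserve products, and under which $x_s\cdot y_t=y_t\cdot x_s$ in $M_{15}(F(s,t))$.
\end{lem}
\begin{proof}
For $j\leq15$ we have $\|\xi_r^{16,j}\|^2=T_r(e_{j,j})_{16,16}=0$. Therefore, the upper left $15\times15$ corners $\eta_{(s,t)}$ of $e^{2(s+t)}\xi_{(s,t)}$ satisfy
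$$\eta_{r+r'}=\eta_r\cdot\eta_{r'},\qquad\Theta_{\eta_{(s,t)}}=e^{sL_1^0+tL_2^0}.$$
For a fixed partition $s=s_1+\cdots+s_m$, the assignment
$$x_{s_1}^{i_1,j_1}\cdots x_{s_m}^{i_m,j_m}\;\mapsto\;\eta_{(s_1,0)}^{i_1,j_1}\cdots\eta_{(s_m,0)}^{i_m,j_m}$$
preserves inner products. It is consistent with refinement of the partition, since $x$ and $\eta$ obey the same multiplication rule. So, it extends to an isometry on the closed span $V(s)$ of all such vectors, and these isometries preserve products.

The space $V(\delta)$ contains $\Omega_\delta$, $\pc[\delta]$, $\pa_\ep[\delta]$, and $v^1_\delta-e^{-\delta/2}\Omega_\delta=\pv[\delta]+O(\delta)$. By Lemma \ref{generate}, $V(s)=P(s)$. The same argument applies to $Q(t)$. Finally, $\eta_{(s,0)}\cdot\eta_{(0,t)}=\eta_{(s,t)}=\eta_{(0,t)}\cdot\eta_{(s,0)}$.
\end{proof}

From now on we regard $P(s)$ and $Q(t)$ as subspaces of $F(s,0)$ and $F(0,t)$. Each row of \eqref{table} is then an equality in $F(s,t)$.

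It helps to picture the particles of $P$ as moving upward in the plane, and those of $Q$ as moving to the left. An equality $x\cdot y=y'\cdot x'$ in $F(s,t)$ concerns an $s\times t$ rectangle. It says that if $x$ enters from below and $y$ from the right, then $y'$ leaves on the left and $x'$ at the top. The table describes this scattering only for incoming amplitudes $0$ and $\pm1$. Our next task is to extend it to arbitrary photon states.

Let $G(s)\subset P(s)$ and $G'(t)\subset Q(t)$ be the subspaces which involve only photons. Let $W_s$ and $W'_t$ be the Weyl unitaries on them associated with the constant function $1$ (see \cite{partha}). They satisfy
$$W_s(g_1\cdot g_2)=W_{s_1}g_1\cdot W_{s_2}g_2\quad(s=s_1+s_2),\qquad W_sv^z_s=v^{z+1}_s,$$
and likewise for $W'$. We will omit the subscripts.

Decompose $G'(t)\ominus\C\Omega'_t=\int_{[0,t]}^\oplus G'(t-\tau)\,d\tau$ according to the position $\tau$ of the \textit{first} photon. Define a partial isometry $J'_\ep:G'(t)\to Q^\circ(t)$ as follows. It annihilates the vacuum. On the complement, it changes the first photon into $\pd_\ep$, and applies $W'$ to the part lying after it. Symmetrically, let $J:G(s)\to P^\circ(s)$ annihilate the vacuum, change the \textit{last} photon into $\pc$, and apply $W$ to the part lying before it. From the definitions,
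\begin{equation}\label{cocycle}
\begin{split}
J'_\ep(g'_1\cdot g'_2)&=J'_\ep g'_1\cdot W'g'_2+\langle\Omega',g'_1\rangle\,\Omega'\cdot J'_\ep g'_2,\\
J(g_1\cdot g_2)&=Wg_1\cdot Jg_2+\langle\Omega,g_2\rangle\,Jg_1\cdot\Omega.
\end{split}
\end{equation}
The component of $J'_\ep w^z_t$ with the courier at $\tau$ is $ze^{-z^2\tau/2}w^{z+1}_{t-\tau}$, and there is a symmetric formula for $Jv^z_s$. In particular,
\begin{equation}\label{minus}
J'_\ep w^{-1}_t=-\pd_\ep(f'_t),\qquad Jv^{-1}_s=-\pc(f_s),
\end{equation}
and for a fixed $z$, as $\delta\to0$,
\begin{equation}\label{small}
J'_\ep w^z_\delta=z\,\pd_\ep[\delta]+O(\delta),\qquad Jv^z_\delta=z\,\pc[\delta]+O(\delta).
\end{equation}

\begin{prop}\label{rules}
For all $g\in G(s)$ and $g'\in G'(t)$, the following hold in $F(s,t)$.\\
\textbf{(a)} $\Omega_s$ commutes with $g'$ and with $\pd_\ep[t]$, and $\Omega'_t$ commutes with $g$ and with $\pc[s]$.\\
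\textbf{(b)} $\pa_\ep[s]\cdot g'=W'g'\cdot\pa_\ep[s]$, and $g\cdot\pb_\ep[t]=\pb_\ep[t]\cdot Wg$.\\
\textbf{(c)} We have
\begin{align*}
\pc[s]\cdot g'&=\langle\Omega'_t,g'\rangle\,\Omega'_t\cdot\pc[s]+\sum_\ep\lambda_\ep\,J'_\ep g'\cdot\pa_\ep[s],\\
g\cdot\pd_\ep[t]&=\langle\Omega_s,g\rangle\,\pd_\ep[t]\cdot\Omega_s+\pb_\ep[t]\cdot Jg.
\end{align*}
\end{prop}
\begin{proof}
\textbf{(a)} Fix $s$, and let $V(t)$ be the space of vectors in $Q(t)$ that commute with $\Omega_s$. These closed subspaces satisfy $V(t)\cdot V(t')\subset V(t+t')$. By the rows $(2,2)$, $(5,5)$ and $(1,2+\ep)$ of \eqref{table}, $V(t)$ contains $\Omega'_t$, $w^1_t$ and $\pd_\ep(f'_t)$. So, Lemma \ref{generate} applies with $\Sigma=\{\pw,\pd_0,\pd_1\}$. For $\Omega'_t$, use the rows $(2,2)$, $(14,14)$ and $(9,11)$.

\textbf{(b)} Fix $s$ and $\ep$, and let $V(t)\subset G'(t)$ be the closed subspace on which the first identity holds. This family is closed under products, because $W'$ is multiplicative. It contains $\Omega'_t$ and $w^{-1}_t$, by the second group of \eqref{table}. Since $w^{-1}_\delta-e^{-\delta/2}\Omega'_\delta=-\pw[\delta]+O(\delta)$, Lemma \ref{generate} gives $V(t)=G'(t)$. The second identity follows in the same way from the third group.

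\textbf{(c)} Fix $s$, and let $V(t)\subset G'(t)$ be the closed subspace on which the first identity holds. It contains $\Omega'_t$ by (a), and it contains $w^{-1}_t$ by \eqref{minus} and the row $(1,4)$. If $g'_1\in V(t_1)$ and $g'_2\in V(t_2)$, then, using (b),
\begin{multline*}
\pc[s]\cdot g'_1\cdot g'_2=\langle\Omega',g'_1\rangle\langle\Omega',g'_2\rangle\,\Omega'_{t_1+t_2}\cdot\pc[s]\\
+\sum_\ep\lambda_\ep\big(\langle\Omega',g'_1\rangle\,\Omega'_{t_1}\cdot J'_\ep g'_2+J'_\ep g'_1\cdot W'g'_2\big)\cdot\pa_\ep[s].
\end{multline*}
By \eqref{cocycle}, this says that $g'_1\cdot g'_2\in V(t_1+t_2)$. So, $V(t)=G'(t)$ as before. The second identity is proved in the same way, starting from the row $(8,11+\ep)$ and reading the products from right to left.
\end{proof}

\section{The type of a dilation}
\subsection{The path of the courier}
Let $z_m=m+m_0$ and $\rho_m=z_m^{-3/2}$ for $m\geq1$, where the integer $m_0\geq0$ is so large that
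\begin{equation}\label{choice}
\sum_{m\geq1}\rho_m<1,\qquad\sum_{m\geq1}2e^{-\sqrt{z_m}/2}<\frac18.
\end{equation}
Our argument concerns the single unit vector
$$\Psi=v^{z_1}_1\cdot\pc[1]\cdot w^{z_1}_1\in F(2,1).$$
We will approximate it by following the courier for finitely many rounds, each consisting of two turns. In round $m$ it meets photons of amplitude $z_m$, and we allow each leg of its path to have length at most $\rho_m$.

To locate the turns we use a mesh $0<\delta<\rho_1$. Put $\sigma_1=1$ and $\sigma_m=\delta$ for $m>1$, and introduce the unit vectors
$$\hat\pc_m=\frac{\pc[\sigma_m]}{\sqrt{\sigma_m}},\qquad\hat\pa_{m,\ep}=\frac{\pa_\ep[\sigma_m]}{\sqrt{\sigma_m}},\qquad\hat\pd_\ep=\frac{\pd_\ep[\delta]}{\sqrt\delta},\qquad\hat\pb_\ep=\frac{\pb_\ep[\delta]}{\sqrt\delta}.$$
Let
$$\Psi^{(m)}(s,t)=v^{z_m}_s\cdot\hat\pc_m\cdot w^{z_m}_t.$$
Then $\Psi=\Psi^{(1)}(1,1)$. By Proposition \ref{rules}(c), $\Psi^{(m)}(s,t)$ is a unit vector in $F(s,t)\cdot P^\circ(\sigma_m)$. Finally, put
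$$N_m=\lfloor\rho_m/\delta\rfloor,\qquad\pi_m(i)=\big(1-e^{-z_m^2\delta}\big)^{1/2}e^{-z_m^2i\delta/2}\quad(0\leq i<N_m),$$
so that $\sum_i\pi_m(i)^2\leq1$.

We will repeatedly use a consequence of Lemma \ref{super}(a): two products $x\cdot y$ and $x'\cdot y'$, factored at the same point of $\R_+^2$, are orthogonal whenever $x\perp x'$ or $y\perp y'$.

\begin{lem}\label{round}
For $s,t>\rho_m$, the vector $\Psi^{(m)}(s,t)$ equals
$$\sum_{i,l<N_m}\sum_\ep\pi_m(i)\pi_m(l)\lambda_\ep\;\Omega'_{i\delta}\cdot\hat\pb_\ep\cdot\Psi^{(m+1)}\big(s-(l+1)\delta,\,t-(i+1)\delta\big)\cdot\Omega_{l\delta}\cdot\hat\pa_{m,\ep}\;+\;D,$$
where $D\in F(s,t)\cdot P^\circ(\sigma_m)$ and $\|D\|\leq2e^{-z_m^2N_m\delta/2}+C_m\sqrt\delta$. The constant $C_m$ does not depend on $s,t,\delta$.
\end{lem}
\begin{proof}
Write $z,N,\pi$ for $z_m,N_m,\pi_m$. Factor $w^z_t$ into $N$ cells of length $\delta$ and a remainder. We move $\hat\pc_m$ across the cells one at a time by Proposition \ref{rules}(c), and move each resulting emitter to the far right by Proposition \ref{rules}(b). This gives
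\begin{multline*}
\hat\pc_m\cdot w^z_t=e^{-z^2N\delta/2}\,\Omega'_{N\delta}\cdot\hat\pc_m\cdot w^z_{t-N\delta}\\
+\sum_{i<N}\sum_\ep e^{-z^2i\delta/2}\lambda_\ep\;\Omega'_{i\delta}\cdot J'_\ep w^z_\delta\cdot w^{z+1}_{t-(i+1)\delta}\cdot\hat\pa_{m,\ep}.
\end{multline*}
The first term has norm $e^{-z^2N\delta/2}$, and lies in $Q(t)\cdot P^\circ(\sigma_m)$. By \eqref{small}, $J'_\ep w^z_\delta$ differs from $(1-e^{-z^2\delta})^{1/2}\hat\pd_\ep$ by a vector in $Q^\circ(\delta)$ of norm $O(\delta)$. The errors made by this replacement are mutually orthogonal, and there are at most $2/\delta$ of them. Hence,
\begin{equation}\label{up}
\hat\pc_m\cdot w^z_t=\sum_{i<N}\sum_\ep\pi(i)\lambda_\ep\;\Omega'_{i\delta}\cdot\hat\pd_\ep\cdot w^{z+1}_{t-(i+1)\delta}\cdot\hat\pa_{m,\ep}+D_1,
\end{equation}
with $D_1\in Q(t)\cdot P^\circ(\sigma_m)$ and $\|D_1\|\leq e^{-z^2N\delta/2}+O(\sqrt\delta)$. Moving $\hat\pd_\ep$ to the left across $v^z_s$, we get in the same way
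\begin{equation}\label{left}
v^z_s\cdot\hat\pd_\ep=\sum_{l<N}\pi(l)\;\hat\pb_\ep\cdot v^{z+1}_{s-(l+1)\delta}\cdot\hat\pc_{m+1}\cdot\Omega_{l\delta}+D_{2,\ep},
\end{equation}
with $D_{2,\ep}\in Q^\circ(\delta)\cdot P(s)$ satisfying the same bound.

Now multiply \eqref{up} on the left by $v^z_s$. By Proposition \ref{rules}(a), we may commute $v^z_s$ with $\Omega'_{i\delta}$, substitute \eqref{left}, and then commute $\Omega_{l\delta}$ with $w^{z+1}_{t-(i+1)\delta}$. The result is the stated formula, with
$$D=v^z_s\cdot D_1+\sum_{i,\ep}\pi(i)\lambda_\ep\;\Omega'_{i\delta}\cdot D_{2,\ep}\cdot w^{z+1}_{t-(i+1)\delta}\cdot\hat\pa_{m,\ep}.$$
In the last sum, terms with different $i$ have orthogonal left factors, and terms with different $\ep$ have orthogonal right factors. So, its norm is at most $\max_\ep\|D_{2,\ep}\|$.
\end{proof}

To iterate the lemma $j$ times, we use multi-indices $\bep\in\{0,1\}^j$ and $\bi,\bl\in\prod_{m\leq j}\{0,\ldots,N_m-1\}$. Put
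\begin{gather*}
\lambda(\bep)=\prod_m\lambda_{\ep_m},\qquad\pi(\bi)=\prod_m\pi_m(i_m),\qquad t(\bi)=1-\delta\sum_m(i_m+1),\\
\beta_{\bi,\bep}=\Omega'_{i_1\delta}\cdot\hat\pb_{\ep_1}\cdots\Omega'_{i_j\delta}\cdot\hat\pb_{\ep_j},\qquad
\alpha_{\bl,\bep}=\Omega_{l_j\delta}\cdot\hat\pa_{j,\ep_j}\cdots\Omega_{l_1\delta}\cdot\hat\pa_{1,\ep_1}.
\end{gather*}
By \eqref{choice}, $t(\bi)>\rho_{j+1}$. Define $\Psi_0=\Psi$ and
\begin{equation}\label{psij}
\Psi_j=\sum_{\bi,\bl,\bep}\pi(\bi)\pi(\bl)\lambda(\bep)\;\beta_{\bi,\bep}\cdot\Psi^{(j+1)}\big(t(\bl),t(\bi)\big)\cdot\alpha_{\bl,\bep}\;\in F(2,1).
\end{equation}

\begin{prop}\label{approx}
For every $j\geq1$ there is a mesh $\delta$ for which $\|\Psi_j\|\leq1$ and $\|\Psi-\Psi_j\|\leq\frac18$.
\end{prop}
\begin{proof}
Suppose $(\bi,\bep)\neq(\bi',\bep')$, and read the words $\beta_{\bi,\bep}$ and $\beta_{\bi',\bep'}$ from the left. In the first cell where they differ, they contain two different vectors among $\Omega'_\delta,\hat\pb_0,\hat\pb_1$. Therefore,
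\begin{equation}\label{prefix}
\beta_{\bi,\bep}=x\cdot y,\quad\beta_{\bi',\bep'}=x'\cdot y',\quad\text{with $x\perp x'$ in the same fiber of $Q$.}
\end{equation}
Similarly, suppose $\bl\neq\bl'$ and $g,g'\in P^\circ(\delta)$. Reading from the right, we see that $g\cdot\alpha_{\bl,\bep}$ and $g'\cdot\alpha_{\bl',\bep}$ have orthogonal right factors in the same fiber of $P$.

It follows that the terms of \eqref{psij} are mutually orthogonal. They remain so if the middle factors are replaced by any vectors in $F(t(\bl),t(\bi))\cdot P^\circ(\delta)$. The squares of the coefficients have sum at most $1$, so $\|\Psi_j\|\leq1$. Moreover, $\Psi_j-\Psi_{j+1}$ is obtained from \eqref{psij} by replacing each middle factor with the corresponding vector $D$ of Lemma \ref{round}. Treating $\Psi_0-\Psi_1$ directly by that lemma, we conclude that
$$\|\Psi-\Psi_j\|\leq\sum_{m=1}^j\big(2e^{-z_m^2N_m\delta/2}+C_m\sqrt\delta\big).$$
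As $\delta\to0$, the right-hand side tends to $\sum_{m\leq j}2e^{-\sqrt{z_m}/2}<\frac18$.
\end{proof}

\subsection{The state on the top side}
Each $Z\in F(2,1)$ defines a normal positive functional $\varphi_Z$ on $\cA$ by
$$\varphi_Z(a)\,e=Z^*\theta_{(0,1)}(a)Z.$$
Since $\theta_{(0,1)}(1)Z=Z$, we have $\varphi_Z(1)=\|Z\|^2$. Also, $\|\varphi_Z-\varphi_{Z'}\|\leq(\|Z\|+\|Z'\|)\|Z-Z'\|$. One may think of $\varphi_Z$ as the state of whatever leaves the rectangle through its top side.

\begin{defi}
A normal positive functional $\psi$ on $\cA$ is \textit{$j$-split} if
$$\psi(a)=\sum_{\bep\in\{0,1\}^j}\lambda(\bep)^2\,\psi_0(u_{\bep}^*\,a\,u_{\bep})\quad\forall\, a\in\cA,$$
where $\psi_0$ is a normal positive functional, and $u_{\bep}\in\cA$ are partial isometries with mutually orthogonal ranges, whose common initial projection $q$ satisfies $\psi_0(1-q)=0$.
\end{defi}

\begin{prop}\label{split}
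The functional $\varphi_{\Psi_j}$ is $j$-split.
\end{prop}
\begin{proof}
Write $\bk=(l_1,\ldots,l_{j-1})$ and $\alpha_{\bl,\bep}=\Omega_{l_j\delta}\cdot\alpha^-_{\bk,\bep}$. The unit vector $\alpha^-_{\bk,\bep}$ lies in $P(2-s(\bk))$, for a number $s(\bk)$ which does not depend on $\bep$. Summing over $l_j$ first, we rewrite \eqref{psij} as
$$\Psi_j=\sum_{\bi,\bep}\lambda(\bep)\,\beta_{\bi,\bep}\cdot Z_{\bi,\bep},\qquad Z_{\bi,\bep}=\sum_{\bk}M_{\bi,\bk}\cdot\alpha^-_{\bk,\bep},$$
where the vectors $M_{\bi,\bk}\in F(s(\bk),t(\bi))$ do not depend on $\bep$.

For $x,x'\in F(0,1-t)$ and $Z,Z'\in F(2,t)$, the operator $Z^*\theta_{(0,t)}(a)Z'$ is a multiple of $e$. Hence,
$$(x\cdot Z)^*\theta_{(0,1)}(a)(x'\cdot Z')=x^*\theta_{(0,1-t)}\big(Z^*\theta_{(0,t)}(a)Z'\big)x'=\langle x,x'\rangle\,Z^*\theta_{(0,t)}(a)Z'.$$
Together with \eqref{prefix}, this removes all cross terms, and leaves
\begin{equation}\label{diagonal}
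\varphi_{\Psi_j}(a)\,e=\sum_{\bep}\lambda(\bep)^2\sum_{\bi}Z_{\bi,\bep}^*\,\theta_{(0,t(\bi))}(a)\,Z_{\bi,\bep}.
\end{equation}

Now, consider the operators $A_{\bk,\bep}=\theta_{(s(\bk),0)}(\alpha^-_{\bk,\bep})\in\cA$. They are partial isometries, with initial projection $\theta_{(s(\bk),0)}(e)$. We claim that their ranges are mutually orthogonal. If $(\bk,\bep)\neq(\bk',\bep')$, then reading the two words from the right gives factorizations $\alpha^-_{\bk,\bep}=x\cdot y$ and $\alpha^-_{\bk',\bep'}=x'\cdot y'$, with $y\perp y'$ in the same fiber $P(\sigma)$. Then
$$A_{\bk,\bep}=\theta_{(2-\sigma,0)}(y)\,\theta_{(s(\bk),0)}(x),\qquad A_{\bk',\bep'}=\theta_{(2-\sigma,0)}(y')\,\theta_{(s(\bk'),0)}(x'),$$
and the claim follows from $y^*y'=0$.

Put $u_{\bep}=\sum_{\bk}A_{\bk,\bep}A_{\bk,\mathbf{0}}^*$. These are partial isometries with mutually orthogonal ranges, their common initial projection is $u_{\mathbf{0}}$, and $u_{\bep}A_{\bk,\mathbf{0}}=A_{\bk,\bep}$. By the definition of the product,
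$$Z_{\bi,\bep}=\sum_{\bk}\theta_{(0,t(\bi))}(A_{\bk,\bep})\,M_{\bi,\bk}=\theta_{(0,t(\bi))}(u_{\bep})\,Z_{\bi,\mathbf{0}}.$$
So, \eqref{diagonal} has the required form, with $\psi_0(a)e=\sum_{\bi}Z_{\bi,\mathbf{0}}^*\theta_{(0,t(\bi))}(a)Z_{\bi,\mathbf{0}}$.
\end{proof}

\begin{lem}\label{semifinite}
Let $\varphi$ be a normal state on a semifinite von Neumann algebra. If $j$ is large enough, then $\|\varphi-\psi\|>\frac14$ for every $j$-split $\psi$ with $\psi(1)\leq1$.
\end{lem}
\begin{proof}
Fix a faithful normal semifinite trace $\tr$, and let $g$ be the density of $\varphi$. Choose $C\geq1$ so that the spectral projection $f=1_{[1/C,C]}(g)$ has $\varphi(f)\geq\frac9{10}$. Then $\tr(f)\leq C$. Put $\Delta=[1/(20C),20C]$.

Suppose $\psi(1)\leq1$ and $\|\varphi-\psi\|\leq\frac14$. Let $h$ be the density of $\psi$, and let $f_-,f_0,f_+$ be its spectral projections below, in, and above $\Delta$. Since $\tr(f_+)\leq1/(20C)$, we have
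$$\varphi(f_+)=\tr(gff_+)+\tr(g(1-f)f_+)\leq\tfrac1{20}+\tfrac1{10}.$$
So, $\psi(f_+)\leq\frac3{20}+\frac14$. On the other hand,
$$\tfrac9{10}-\tfrac14\leq\psi(f)\leq\tr(hf_-f)+\psi(f_0)+\psi(f_+)\leq\tfrac1{20}+\psi(f_0)+\psi(f_+).$$
It follows that $\psi(f_0)\geq\frac15$.

Suppose now that $\psi$ is also $j$-split, and let $h_0$ be the density of $\psi_0$. Then $h$ is the orthogonal sum of the operators $\lambda(\bep)^2u_{\bep}h_0u_{\bep}^*$. Let $\nu$ be the spectral measure of $h_0$ with respect to $\psi_0$. Its total mass is $\psi_0(1)=\psi(1)\leq1$, and
$$\psi(f_0)=\int\sum_{\bep}\lambda(\bep)^2\,1_\Delta\big(\lambda(\bep)^2\mu\big)\,d\nu(\mu).$$
If $\bep$ has $m$ ones, then $\lambda(\bep)^2=(9/25)^j(16/9)^m$. So, for each $\mu$, the number of values of $m$ which contribute to the integrand is bounded in terms of $C$ alone. Each contributes a binomial probability $\binom jm(16/25)^m(9/25)^{j-m}$, which is $O(j^{-1/2})$ uniformly in $m$. For large $j$, this contradicts $\psi(f_0)\geq\frac15$.
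\end{proof}

We can now prove our main result.
\begin{thm}\label{main}
The Markov semigroup $T$ over $\R_+^2$ on $M_{16}(\C)$ defined by \eqref{example} has no dilation on a semifinite von Neumann algebra.
\end{thm}
\begin{proof}
Given a dilation on $\cA$, the functional $\varphi_\Psi$ is a normal state on $\cA$. By Propositions \ref{approx} and \ref{split}, for every $j$ there is a $j$-split functional of norm at most $1$ within distance $\frac14$ of it. By Lemma \ref{semifinite}, $\cA$ is not semifinite.
\end{proof}

\begin{cor}
\textbf{(a)} The semigroup $T$ has no dilation on any $B(\cK)$, and no dilation in which $p$ has central support $1$.\\
\textbf{(b)} The subproduct system $X_T$ over $\R_+^2$ has finite-dimensional fibers, and does not embed in any product system.
\end{cor}
\begin{proof}
If $p\cA p=M_{16}$ and $p$ has central support $1$, then $\cA$ is a type I factor. This gives (a), and (b) follows from (a) and Lemma \ref{limit}.
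\end{proof}
\textit{Remark:} Central support $1$ is part of Arveson's notion of a minimal dilation (see \cite{shalit}), and it is what makes a dilation full in the sense of \cite{shalit-skeide}. Note that the restriction of $X_T$ to each lattice $\delta\N^2$ does embed in a product system, by \cite[Proposition 3.1]{gurevich}. We have made no attempt to minimize the dimension $16$.

\section{Generators of jump type}
\begin{defi}
The generator $L$ of a Markov semigroup on $M_n$ is of \textit{jump type} if $L=c(\Phi-\id)$, for some $c>0$ and some unital completely positive map $\Phi$.
\end{defi}
The Choi matrix of a generator is positive semidefinite on the orthogonal complement of the maximally entangled vector \cite{gks}. Suppose it is positive definite there. Then $L+c\,\id$ is completely positive for large $c$, and so $L$ is of jump type. Hence, the generators of jump type contain an open dense subset of the cone of all generators.

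We will use the theorem of Hudson and Parthasarathy \cite{hp,partha} in the following form. Let $E$ and $\fk$ be finite-dimensional, and let $Q(t)$ now be the Fock spaces over $\fk$, with vacuum $\Omega'_t$. For $\kappa\in\fk$, let $\mathrm{e}_t(\kappa)\in Q(t)$ be the exponential vector, whose components are the constants $\kappa^{\otimes m}$. Let $\kappa^*:\fk\otimes E\to E$ be the partial inner product with $\kappa$. Suppose we are given a unitary $S:E\otimes\fk\to\fk\otimes E$, an operator $N:E\to\fk\otimes E$, and $D\in B(E)$ with $D+D^*+N^*N=0$. Then there are unitaries $U_t:E\otimes Q(t)\to Q(t)\otimes E$ such that
\begin{gather}
U_{t+t'}=(I\otimes U_{t'})(U_t\otimes I),\label{hp1}\\
\big\langle\mathrm{e}_t(\kappa)\otimes a,\,U_t(a'\otimes\mathrm{e}_t(\kappa'))\big\rangle=\big\langle a,\,e^{tD_{\kappa,\kappa'}}a'\big\rangle\quad\forall\, a,a'\in E,\label{hp2}
\end{gather}
where $D_{\kappa,\kappa'}a'=(D+\kappa^*N)a'+(\kappa^*-N^*)S(a'\otimes\kappa')$.

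\begin{prop}\label{flip}
Let $\Phi$ be a unital completely positive map on $M_n$ which commutes with a Markov semigroup $e^{tL}$. Write $\Phi=\Theta_z$, where the entries of $z\in M_n(E)$ span $E$. Write $e^{tL}=\Theta_{y_t}$, where $y_t\in M_n(Q(t))$ has drift $K$ and jump matrix $R$. Then there are unitaries $U_t$ as above which satisfy $U_t(z\cdot y_t)=y_t\cdot z$, entry by entry.
\end{prop}
\begin{proof}
A matrix of vectors may be regarded as the linear map on $\C^{n^2}$ which sends the basis vectors to its entries. Let $Z,B,B',C$ be the maps corresponding to $z$, $z\cdot R$, $R\cdot z$ and $Kz-zK$. Then $Z$ is onto $E$. Differentiating $\Theta_{z\cdot y_t}=\Theta_{y_t\cdot z}$ at $t=0$ gives
\begin{equation}\label{isotropic}
B^*B=B'^*B'+Z^*C+C^*Z.
\end{equation}
Hence, $\|B\zeta\|=\|B'\zeta\|$ for $\zeta\in\ker Z$. Since $E\otimes\fk$ and $\fk\otimes E$ have the same finite dimension, there is a unitary $S$ with $SB=B'$ on $\ker Z$. So, $B'=SB+NZ$ for some $N$.

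Put $H=C+N^*SB+\frac12N^*NZ$. Then \eqref{isotropic} becomes $Z^*H+H^*Z=0$. As $Z$ is onto, $H$ vanishes on $\ker Z$, and $H=H_0Z$ with $H_0$ skew-adjoint. Let $D=H_0-\frac12N^*N$. We have obtained the entrywise identities
\begin{equation}\label{local}
R\cdot z=S(z\cdot R)+Nz,\qquad Kz-zK=Dz-N^*S(z\cdot R).
\end{equation}
Let $U_t$ be the unitaries associated with $S,N,D$.

For $\kappa\in\fk$ and $z'\in M_n(E)$, let $\Lambda^\kappa_t(z')\in M_n(E)$ be the partial inner product of $U_t(z'\cdot y_t)$ with $\mathrm{e}_t(\kappa)$. By \eqref{hp1}, $\Lambda^\kappa$ is a semigroup. It commutes with left multiplication by scalar matrices. To find its generator, note that \eqref{cmps} gives
$$y_\delta^{i,j}=(I+\delta K)_{i,j}\,\Omega'_\delta+\big(\mathrm{e}_\delta(R^{i,j})-\Omega'_\delta\big)+O(\delta),$$
where the vacuum component of the remainder is $O(\delta^2)$. By \eqref{hp2}, we have $U_\delta^*(\mathrm{e}_\delta(\kappa)\otimes a)=a\otimes\Omega'_\delta+O(\sqrt\delta)$. So, the remainder contributes only $O(\delta^{3/2})$ to $\Lambda^\kappa_\delta$. Evaluating the other terms by \eqref{hp2}, we find that the generator is
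$$z'\mapsto(D+\kappa^*N)z'+z'K+(\kappa^*-N^*)S(z'\cdot R).$$
By \eqref{local}, it sends $z$ to $K_\kappa z$, where $(K_\kappa)_{i,j}=K_{i,j}+\langle\kappa,R^{i,j}\rangle$. Therefore, $\Lambda^\kappa_t(z)=e^{tK_\kappa}z$.

Consequently, the partial inner product of $U_t(z\cdot y_t)$ with $\mathrm{e}_{t_1}(\kappa_1)\cdots\mathrm{e}_{t_m}(\kappa_m)$, where $t=\sum t_i$, is
$$\Lambda^{\kappa_m}_{t_m}\cdots\Lambda^{\kappa_1}_{t_1}(z)=e^{t_1K_{\kappa_1}}\cdots e^{t_mK_{\kappa_m}}z.$$
By \eqref{cmps}, the same value is obtained for $y_t\cdot z$. Such products of exponential vectors are total in $Q(t)$.
\end{proof}

The passage from (a) to (b) below is the exponentiation of a discrete product system from \cite{shalit-skeide}, applied in one of the two coordinates.
\begin{thm}\label{positive}
\textbf{(a)} Every Markov semigroup over $\N\times\R_+$ on $M_n$ has a dilation by unital endomorphisms of some $B(\cK)$.\\
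\textbf{(b)} Suppose $L_1,L_2$ are commuting generators of Markov semigroups on $M_n$, and $L_1$ is of jump type. Then $e^{sL_1+tL_2}$ has a dilation by unital endomorphisms of some $B(\cK)$, which is continuous in the point-weak-$\ast$ topology.
\end{thm}
\begin{proof}
\textbf{(a)} Write the semigroup as $\Phi^me^{tL}$, and apply Proposition \ref{flip}. Moving $Q(t)$ past $m$ copies of $E$ by means of $U_t$ gives unitaries $U_{m,t}:E^{\otimes m}\otimes Q(t)\to Q(t)\otimes E^{\otimes m}$. By construction and by \eqref{hp1},
\begin{equation}\label{hexagon}
U_{m+m',t}=(U_{m,t}\otimes I)(I\otimes U_{m',t}),\qquad U_{m,t+t'}=(I\otimes U_{m,t'})(U_{m,t}\otimes I).
\end{equation}
Put $F(m,t)=E^{\otimes m}\otimes Q(t)$, and multiply by applying $U_{m',t}^{-1}$ to the two middle factors of $F(m,t)\otimes F(m',t')$. The identities \eqref{hexagon} say that this product is associative. The matrices $\xi_{(m,t)}=z\cdots z\cdot y_t$, with $m$ copies of $z$, satisfy \eqref{unit}. So, Lemma \ref{limit} applies.

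\textbf{(b)} Write $L_1=c(\Phi-\id)$, and use the notation of (a) with $L=L_2$. Let $P(s)$ now be the Fock spaces over $E$. Let $x_s\in M_n(P(s))$ have drift $-\frac c2I$ and jump matrix $\sqrt c\,z$, so that $\Theta_{x_s}=e^{sL_1}$. Define a unitary $P(s)\otimes Q(t)\to Q(t)\otimes P(s)$ by applying $U_{m,t}$ on the $m$-particle summand, leaving the positions of the $m$ particles unchanged. These unitaries satisfy the analogue of \eqref{hexagon}, and they send $x_s\cdot y_t$ to $y_t\cdot x_s$. As in (a), $F(s,t)=P(s)\otimes Q(t)$ is a product system, $\xi_{(s,t)}=x_s\cdot y_t$ satisfies \eqref{unit}, and Lemma \ref{limit} gives a dilation.

It remains to check continuity. Let $k=(x\cdot y)\otimes h\in\cK$, with $x\in P(s)$, $y\in Q(t)$ and $h\in\C^n$. Since $Y_{(0,\delta)}h=\Omega'_\delta\otimes h+o(1)$, we have $k=(x\cdot y\cdot\Omega'_\delta)\otimes h+o(1)$ as $\delta\to0$. Now, $y\cdot\Omega'_\delta-\Omega'_\delta\cdot y\to0$ by continuity of translations. Also, $x\cdot\Omega'_\delta-\Omega'_\delta\cdot x\to0$, by \eqref{hp2} applied on each summand of $P(s)$. Hence, $\Omega'_\delta\cdot k\to k$, and by density this holds for all $k\in\cK$. The same argument shows that $\Omega_\delta\cdot k\to k$, since $\Omega_\delta$ commutes with $Q(t)$.

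Finally, $\langle\Omega'_\delta\cdot k,\theta_{(0,\delta)}(a)(\Omega'_\delta\cdot k)\rangle=\langle k,ak\rangle$, and likewise in the other direction. So, the two commuting contraction semigroups which $\theta$ induces on the predual of $B(\cK)$ are strongly continuous, and so is their product.
\end{proof}

\begin{cor}
Among the commuting pairs of generators on $M_n$, those which have a dilation on some $B(\cK)$ form a dense set. For $n=16$, this set is not closed.
\end{cor}
\begin{proof}
Given a commuting pair $L_1,L_2$, the generator $\delta^{-1}(e^{\delta L_1}-\id)$ is of jump type, commutes with $L_2$, and tends to $L_1$ as $\delta\to0$. Apply Theorems \ref{positive} and \ref{main}.
\end{proof}
\textit{Remark:} For commuting contractions, the failure of a dilation can be witnessed by a matrix-valued von Neumann inequality. The corollary shows that here no non-strict inequality between continuous functions of the generators can play that role.

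\end{document}
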